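\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\R}{\mathbb{R}}

\title{Motorcycle Graphs and Straight Skeletons of Bounded Precision\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study motorcycle graphs, the bottleneck in the computation of straight
skeletons. Each of $n$ motorcycles drives along a ray at its own speed and
leaves a track. It crashes when it runs into a wall or into the track of
another motorcycle. The task is to find all crashes.

We give a deterministic algorithm that does this in $O(nw\log^5 n)$ time for
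inputs in general position with $w$-bit coordinates. The same bound follows for
the straight skeleton of a polygon in general position with any number of
holes. The best previous bound for both problems was $O(n^{4/3+\varepsilon})$,
even for $w=O(\log n)$. Our algorithm lets bundles of growing tracks share
certificates of disjointness, and interrupts every search that creates too many
new ones.
\end{abstract}

\section{Introduction}

The \emph{straight skeleton} of a polygon is traced by its vertices when all
edges move inwards at unit speed~\cite{aaag}. It is used to design roofs, to
compute mitered offsets, and to reconstruct surfaces from slices. It is hard to
compute because reflex vertices can move fast and interfere with each other far
from where they start. Eppstein and Erickson~\cite{ee} isolated this difficulty
in the \emph{motorcycle graph}. Once the motorcycle graph of the reflex vertices
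is known, the skeleton follows in near-linear time~\cite{cmv}. Whether the
motorcycle graph itself can be computed in near-linear time has been open since
its introduction. The exponent has stood at $4/3$ since the work of Vigneron and
Yan~\cite{vy}, and a bound on the precision of the input was not known to lower
it.

In this paper we answer the question for inputs of bounded precision. We compute
the motorcycle graph of an instance in general position with $w$-bit coordinates
in $O(nw\log^5 n)$ time. As far as we know, this is the first near-linear
algorithm that restricts neither the directions of the motorcycles nor the
places where they start.

\subparagraph{Formal problem statement.}
The input consists of motorcycles and walls, $n\ge2$ in total. A \emph{wall} is
a line segment, and two walls share at most an endpoint. Motorcycle $i$ leaves
its start point $s_i\in\R^2$ at time $0$ with constant velocity $v_i\neq0$. It
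is \emph{due} at the point $s_i+Tv_i$ of its ray at time $T$. It \emph{crashes},
and stops, at the first point other than $s_i$ that lies on a wall or that
another motorcycle has visited earlier. Its \emph{track} is the set of points
that it visits, and the motorcycle graph is the union of the tracks.

We call the rays and the walls \emph{objects}. An \emph{intersection point} of
ray $i$ is a point other than $s_i$ where it meets another object. We assume
\emph{general position}: two objects share at most one point, no start point
lies on another ray, an intersection point lies on exactly two objects, and no
two motorcycles are due at the same point at the same time. A start point may
lie on walls. After a shear, no object is vertical.

For a ray with at least two intersection points, divide the distance from $s_i$
to the last one by the smallest distance between two of them. The \emph{spread}
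$\Phi$ is the largest of these ratios, and at least $2$. It does not depend on
the speeds and is not changed by a shear.

\subparagraph{Related Work.}
Eppstein and Erickson~\cite{ee} computed motorcycle graphs in
$O(n^{17/11+\varepsilon})$ time and showed that the problem is P-complete. Cheng
and Vigneron~\cite{cv} improved the bound to $O(n^{3/2}\log n)$, and Vigneron
and Yan~\cite{vy} to $O(n^{4/3+\varepsilon})$. Mamano et al.~\cite{mamano}
obtained the latter bound with nearest-neighbor chains.

The work closest to ours is that of Vigneron and Yan. They let the motorcycles
reserve non-crossing tentative tracks, and resolve a conflict between two
reservations by halving. This reduces the problem to dynamic ray shooting. With
bounded precision, halving is easy and ray shooting is the only bottleneck. Ray
shooting is fast in a connected subdivision, and so they obtain
$O(n\sqrt{h+1}\log^3n)$ expected time for polygons with $h$ holes and
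$O(\log n)$-bit coordinates. They are also near-linear when there are only a
constant number of directions. In general, however, the tracks are disconnected
segments, and the known ray shooting structures need about $n^{1/3}$ time per
operation.

Ishaque, Speckmann, and T\'oth~\cite{ist} achieve polylogarithmic amortized time
for \emph{permanent} rays, which become obstacles forever once they are shot.
Their analysis uses that non-crossing rays can split a hierarchy of convex hulls
only a near-linear number of times. This does not apply to reservations. A
reservation may be withdrawn, and later ones may cross it.

Castermans, Speckmann, Staals, and Verbeek~\cite{cssv} simulate a different
growth process, of squares that merge when they touch. Many squares may be
interested in the same canonical subset of a range tree, and they avoid giving
each of them its own certificate of disjointness. Instead, one \emph{linking
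certificate} serves a whole group. A separate count shows that there are far
fewer links than interested pairs. Our sharing of certificates among growing
tracks resembles theirs. Their groups come from a fixed order of the squares. Tracks
have no such order in advance, so our groups must be found during the
simulation.

\subparagraph{Results.}
We compute the motorcycle graph deterministically in $O(n\log\Phi\log^5n)$ time
on a real RAM. If the input consists of $w$-bit integers, then
$O(nw\log^5n)$ operations on $O(w)$-bit integers suffice
(Theorem~\ref{thm:main}). We obtain the straight skeleton of a polygon in
general position with $w$-bit coordinates in $O(nw\log^5n)$ time, regardless of
the number of holes (Corollary~\ref{cor:skeleton}). We do not obtain a
near-linear bound for real inputs of arbitrary spread. For those, our algorithm
takes $O(n^{4/3}\polylog n)$ expected time.

\subparagraph{The Main Idea.}
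Consider a vertical slab that contains some obstacles, and a line that passes
through it without hitting any. The convex hulls of the obstacles above and
below the line certify this. They certify it as well for every other line that
passes the obstacles on the same sides. Lines that do not cross in the slab can
pass the obstacles in only linearly many ways
(Section~\ref{sec:geometry}). We therefore store such certificates in the nodes
of a segment tree, and let later reservations reuse them
(Section~\ref{sec:structure}).

Withdrawn reservations may cross each other, and could waste a large number of
certificates. So we \emph{pause} a search as soon as it has built
$\Theta(\log^3n)$ new certificates in one tree, and reserve only the part of the
ray that has been searched. Now every search is cheap, but we have to bound the
number of pauses. A pause matters only if the motorcycle actually arrives at the
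point where the search stopped. In that case its certificates belong to a true
track, and true tracks do not cross. In Section~\ref{sec:counting} we conclude
that such pauses make up only a constant fraction of all events. The remaining
events are bounded by the halving argument of Vigneron and Yan, which we reprove
for our version of their simulation.

\section{Geometric Properties}
\label{sec:geometry}

A \emph{slab} is a set $\sigma=[x_1,x_2]\times\R$ with $x_1<x_2$. A segment
\emph{spans} $\sigma$ if its $x$-range contains $[x_1,x_2]$. Two segments are
\emph{non-crossing} if they share at most one point, and this point is an
endpoint of at least one of them. Non-crossing segments that span $\sigma$ are
disjoint in its interior, so they are ordered there from bottom to top.

Let $U$ and $W$ be finite point sets. A non-vertical line \emph{respects} the
pair $(U,W)$ if all points of $U$ lie strictly above it and all points of $W$
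lie strictly below it. We call $(U,W)$ a \emph{certificate} for a set $S$ of
segments if every line that respects $(U,W)$ misses all segments in $S$.

\begin{observation}
\label{obs:certificates}
\leavevmode
\begin{enumerate}
\item[(i)] A certificate for $S$ is a certificate for every subset of $S$.
\item[(ii)] If $(U,W)$ and $(U',W')$ are certificates for $S$ and $S'$, then
  $(U\cup U',W\cup W')$ is a certificate for $S\cup S'$. Every line that
  respects the first two respects the third.
\item[(iii)] Let $S$ consist of non-crossing segments that join the two sides of
  a slab, and let the line $\ell$ miss them all. Let $U$ hold the endpoints of
  the lowest segment above $\ell$, and $W$ those of the highest segment below
  $\ell$, if these segments exist. Then $(U,W)$ is a certificate for $S$, and
  $\ell$ respects it.
\end{enumerate}
\end{observation}

The \emph{sign vector} of a line on a point set $Z$ records for every point of
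$Z$ whether it lies above, on, or below the line.

\begin{lemma}
\label{lem:signs}
Let $Z$ be a finite point set in a slab $\sigma$.
\begin{enumerate}
\item[(i)] Let the line $\ell'$ lie weakly between the lines $\ell$ and $\ell^*$
  throughout $\sigma$, and let $\ell'$ respect a pair $(U,W)$ of subsets of $Z$.
  If $\ell$ and $\ell^*$ have the same sign vector on $Z$, then $\ell$ respects
  $(U,W)$.
\item[(ii)] Lines that are pairwise disjoint within $\sigma$ have at most
  $2|Z|+1$ different sign vectors on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
When we pass to a line that is weakly higher throughout $\sigma$, the sign of a
point of $Z$ can only change in the order above, on, below. In (i), the line
$\ell'$ therefore has the same sign vector as $\ell$ and $\ell^*$. In (ii), we
go through the lines from bottom to top, and every sign changes at most twice.
\end{proof}

\section{A Data Structure for Growing Tracks}
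\label{sec:structure}

During the simulation every motorcycle $i$ has a \emph{target} $t_i$ on its ray.
The segment $R_i$ from $s_i$ to $t_i$ is its \emph{reserved track}. The
\emph{obstacles} are the walls and the reserved tracks of positive length. There
are at most $n$ obstacles, and the simulation will keep them pairwise
non-crossing.

We present the structure that stores them in Section~\ref{sub:structure}, and
use it to extend a reserved track in Section~\ref{sub:queries}. Updates are
handled in Section~\ref{sub:updates}, and the simulation in
Section~\ref{sub:simulation}. Let $H=\lceil\log_2n\rceil$. The structure has an
integer parameter $B=\Theta(H^3)$, whose constant we fix in
Section~\ref{sub:links}.

\subsection{The Data Structure}
\label{sub:structure}

\subparagraph{The Slab Trees.}
The obstacles are distributed over at most $H+1$ \emph{buckets}. Once built, a
bucket may lose obstacles but never gains any. A bucket built on $m$ obstacles
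is a segment tree. Its leaves correspond to the slabs between consecutive
distinct $x$-coordinates of the endpoints, and the slab $\sigma_v$ of an
internal node $v$ is the union of those of its two children. The tree has $O(m)$
nodes and height $O(H)$. Every obstacle is cut into $O(H)$ \emph{pieces}. Each
piece joins the two sides of some slab $\sigma_v$ and is stored at $v$. The
pieces at $v$ are kept in a balanced search tree, ordered from bottom to top.

Let $S_v$ be the set of pieces currently stored in the subtree of $v$, including
$v$ itself. Let $Z_v\subset\sigma_v$ be the set of endpoints of the pieces that
were in this subtree when the bucket was built. Every piece contributes to
$O(H)$ of these sets, so
\begin{equation}
\label{eq:size}
  \sum_v\,(2|Z_v|+1)=O(mH^2).
\end{equation}

\subparagraph{Linking Tracks to Nodes.}
Every node $v$ stores a list of \emph{links}, which is initially empty. A link
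consists of a certificate $(U,W)$ for $S_v$, with $U,W\subseteq Z_v$, and a
motorcycle that \emph{owns} it. The line of the owner respects $(U,W)$, and the
reserved track of the owner spans $\sigma_v$. The links at $v$ have different
owners, and we keep them in a balanced search tree in the vertical order of
these tracks. Since $S_v$ only shrinks, the certificates remain valid by
Observation~\ref{obs:certificates}(i).

We represent $(U,W)$ by the lower convex hull of $U$ and the upper convex hull
of $W$, each in a balanced search tree. We can then test in $O(H)$ time whether
a line respects it. Two hulls that lie on opposite sides of a vertical line can
be merged in $O(H)$ time by finding their bridge~\cite{ovl}. (If both have a
vertex on that line, we first drop the redundant one.) We use path copying, so
a merge leaves the two original hulls intact.

\subsection{Answering Queries}
\label{sub:queries}

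A query consists of a motorcycle $i$ and a point $b$ on its ray beyond
$a=t_i$. It asks how far $R_i$ can be extended along the half-open segment
$(a,b]$. Let $\ell$ be the line of $i$. We assume that $i$ drives to the right;
the other case is symmetric and uses the same links.

We maintain a point $y\in(a,b]$ and a status. Initially $y=b$ and the status is
\textsc{clear}. The point $y$ only ever moves towards $a$. We call a node $v$
\emph{inner} if the $x$-range of $\sigma_v$ is contained in the open interval
$(a_x,y_x)$, for the current point $y$. We treat the buckets one after another,
and in each we \emph{visit} the root. A visit of $v$ proceeds as follows.

\begin{enumerate}
\item If the $x$-range of $\sigma_v$ misses $(a_x,y_x]$, return.
\item If $v$ is inner, locate $\ell$ among the links of $v$ along the vertical
  line that bisects $\sigma_v$. Test the link directly above $\ell$ and the link
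  directly below it. If $\ell$ respects one of their certificates, return that
  certificate.
\item If a piece stored at $v$ meets $(a,y]$, move $y$ to the first such point
  and set the status to \textsc{hit}. In either case, if $v$ is not a leaf,
  visit its left child and then its right child.
\item If $v$ is still inner, build a \emph{new certificate} for $S_v$ and return
  it. If this is the $B$th new certificate of the query in this bucket, also
  move $y$ to the point where $\ell$ leaves $\sigma_v$ and set the status to
  \textsc{pause}.
\end{enumerate}

The search in Step~3 takes $O(H)$ time. We locate the first point of $[a,y]$ in
$\sigma_v$ among the ordered pieces. If this point differs from $a$ and lies on
a piece, it is the answer. Otherwise only the nearest pieces strictly above and
below it can be met first. No piece of $R_i$ is stored at $v$, because $R_i$
ends at $a$.

Consider Step~4. As $v$ is still inner, its children were inner throughout their
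visits, so each has returned a certificate that $\ell$ respects. Moreover,
$\ell$ misses the pieces stored at $v$, or Step~3 would have moved $y$ into
$\sigma_v$. Observation~\ref{obs:certificates}(ii) and (iii) thus give a
certificate for $S_v$ that $\ell$ respects and that uses only points of $Z_v$.
Building it takes a constant number of hull merges.

\begin{lemma}
\label{lem:query}
A query takes $O(H^5)$ time. When it ends, no obstacle meets the open segment
$(a,y)$, and $y$ lies on an obstacle if and only if the status is \textsc{hit}.
If the status is \textsc{clear}, then $y=b$. If it is \textsc{pause}, then
$y\ne b$, and the query has built $B$ new certificates at distinct nodes of one
bucket whose slabs are spanned by $(a,y]$.
\end{lemma}
\begin{proof}
Suppose that a piece stored at a node $u$ meets $(a,y]$ in a point $z$, for the
final point $y$. Neither $u$ nor any of its ancestors returns in Step~1. None of
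them returns in Step~2 either, since then $\ell$ would miss the piece. So Step~3
is executed at $u$. It sets the status to \textsc{hit} and moves $y$ to $z$ or
to an earlier point, and hence $y=z$ from then on. A later pause would move $y$
strictly closer to $a$, so the status remains \textsc{hit}. Conversely, if the
final status is \textsc{hit}, then $y$ was last set in Step~3 and lies on an
obstacle. The claim about \textsc{clear} is immediate.

New certificates are built in left-to-right postorder. So when the $B$th one is
built, all $B$ slabs lie between $a$ and the new point $y$. Every node that is
handled afterwards in this bucket has a slab that reaches $y_x$ or lies beyond
it, and is not inner. This proves the claim about \textsc{pause}, for the last
bucket that set this status. It also shows that we build at most $B$ new
certificates per bucket.

Now let $v$ be a node that executes Step~3 but builds no certificate, and assume
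that $a\notin\sigma_v$. The node passed Step~1, its visit moves $y$ only to
points of $\sigma_v$, and it is not inner in Step~4. Hence $y\in\sigma_v$ at the
end of the visit. The nodes that execute Step~3 later lie to the right of $v$,
and no node is inner in a later Step~4. So $y$ does not move again in this
bucket. Every level of the tree has at most two slabs that contain $a$ and at
most two that contain this point $y$. It follows that $O(B+H)$ nodes execute
Step~3. We thus visit $O(B+H)$ nodes in each of the $H+1$ buckets, in $O(H)$
time each.
\end{proof}

If the final status is \textsc{pause}, the simulation makes $y$ the target of
$i$. We then \emph{install} the $B$ certificates from Lemma~\ref{lem:query} at
their nodes, as links owned by $i$. All other new certificates are forgotten.
The pause is \emph{completed} when the simulation handles the arrival of $i$ at
$y$. If the target of $i$ is reassigned before that, the pause is
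\emph{withdrawn} and we remove its links.

The simulation never moves a target back behind the current position of its
motorcycle. Hence the owner of a link always spans the slab of that link. The
slabs of the new links lie strictly beyond $a$, so $i$ did not yet own a link at
any of these nodes.

\subsection{Inserting or Deleting an Obstacle}
\label{sub:updates}

To delete an obstacle, we remove its pieces. For insertions we use the
logarithmic method~\cite{bs}, with buckets of ranks $0,\dots,H$. At the $k$th
insertion, let $h\le H$ be the largest integer such that $2^h$ divides $k$. We
discard the buckets of ranks $0,\dots,h$, together with their links. From their
remaining obstacles and the new one we build a bucket of rank $h$. When a target
changes, we delete the old reserved track and insert the new one. This does not
affect the links that its motorcycle owns in the surviving buckets.

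\begin{lemma}
\label{lem:update}
The buckets built during the first $Q$ insertions have total size at most
$(H+1)Q$. An insertion or deletion takes $O(H^3)$ amortized time. Installing or
removing the links of a pause takes $O(H^4)$ time.
\end{lemma}
\begin{proof}
A bucket of rank $h<H$ holds only obstacles from the $2^h$ insertions that ended
with its construction. A bucket of rank $H$ holds at most $n\le2^H$ obstacles.
Rank $h$ is built at most $Q/2^h$ times, which gives the first claim. Building a
bucket of size $m$ takes $O(mH^2)$ time, a deletion takes $O(H^2)$ time, and
each of the $B$ links of a pause takes $O(H)$ time.
\end{proof}

\subsection{Running the Simulation}
\label{sub:simulation}

We first compute a slab whose interior contains all start points, all walls, and
all crossings between the lines of the motorcycles. This takes $O(n\log n)$
time, as the leftmost crossing is formed by two lines that are consecutive far
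to the left, and likewise on the right. The \emph{exit} of a motorcycle is the
point where its ray leaves this slab. No crash happens at or after an exit.

Every motorcycle is either \emph{moving} or \emph{finished}. It keeps a stack of
\emph{checkpoints} on its ray, with the nearest one on top. A checkpoint may be
labeled with another object. We also keep a set of \emph{known} pairs of
objects. Initially all motorcycles are moving, $t_i=s_i$, every stack holds only
the exit, no pair is known, and the walls are inserted as obstacles.

In an \emph{event} we take the moving motorcycle $i$ that is due at its target
first, with ties broken arbitrarily. We set the clock $T$ to that time and
proceed as follows.

\begin{enumerate}
\item[(a)] If $t_i$ is the top checkpoint, pop it. If it is the exit, then $i$
  escapes. If it is labeled with a wall, or with a motorcycle $j$ such that
  $t_i\in R_j$ and $j$ is due there before $T$, then $i$ crashes. In these cases
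  $i$ is finished and the event ends.
\item[(b)] Query the data structure with $i$ and its top checkpoint $b$.
\item[(c)] Suppose that the query hits the obstacle of an object $j$ at a point
  $p$, and that the pair $\{i,j\}$ is not known. We call this a \emph{conflict},
  and the pair becomes known. For each of $i$ and $j$ that is a moving
  motorcycle whose position $z$ at time $T$ is strictly before $p$, do the
  following. Push $p$, unless it is already on top, and label it with the other
  object. Then push a \emph{split point} that lies strictly between $z$ and $p$.
  If this was done for $j$, move $t_j$ back to its top checkpoint.
\item[(d)] If the query paused at $y$, set $t_i=y$. Otherwise set $t_i$ to the
  top checkpoint of $i$.
\end{enumerate}

We may omit a split point if the ray has no intersection point strictly between
$z$ and $p$. Correctness does not depend on how the split points are chosen, and
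we choose them in Section~\ref{sub:conflicts}.

\begin{lemma}
\label{lem:correct}
The simulation maintains the following invariants.
\begin{enumerate}
\item[(i)] No reserved track of a moving motorcycle extends beyond its top
  checkpoint.
\item[(ii)] If a reserved track $R_i$ meets another obstacle in a point other
  than $s_i$, then the two objects form a known pair.
\item[(iii)] The reserved track of a finished motorcycle is its true track, up
  to the exit. A moving motorcycle has not crashed before time $T$, and its
  position at time $T$ lies on its reserved track.
\item[(iv)] The obstacles are pairwise non-crossing.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction over the events. In a conflict, $p$ lies on $(a,b]$ and on the
obstacle of $j$, so it is not beyond the top checkpoint of either motorcycle.
The stacks therefore stay sorted, and (i) is maintained.

Only Step~(d) enlarges an obstacle. By Lemma~\ref{lem:query}, the added segment
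meets no obstacle unless the query has hit some $j$ at a point $p$. In that case
the pair is known after Step~(c). At the time when it became known, $i$ was
strictly before $p$, so $p$ is on the stack of $i$. Hence the added segment ends
at or before $p$, and it meets no obstacle in any other point. This gives (ii).

For (iii), the clock never passes the time at which a moving motorcycle is due
at its target, and split points lie ahead of the current positions. So positions
stay on reserved tracks. By (iii), the test in Step~(a) holds exactly if the
label is a wall or a motorcycle that has visited the point earlier. Thus every
reported crash is real.

We show that no crash is missed. Let $i$ crash at $p$ at time $T^*>0$, into a
wall or track $j$. Consider the moment just before the clock first takes a value
of at least $T^*$. All moving motorcycles are then due at their targets at time
$T^*$ or later. Hence $p$ lies on $R_i$ and on the obstacle of $j$. By (ii) the
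pair became known before time $T^*$, when $i$ was strictly before $p$. So $p$ is
a checkpoint of $i$ with label $j$, and $t_i=p$ by (i). The clock is thus set to
exactly $T^*$. Step~(c) cannot change $t_i$ at that time, since no point of
$R_i$ lies ahead of $i$. The crash is therefore reported before the clock moves
on.

For (iv), suppose that $R_i$ meets another obstacle in a point $p\neq s_i$ and
continues beyond $p$. By (ii) the pair is known. If $i$ was strictly before $p$
when it became known, then $p$ was a checkpoint of $i$, and by (i) it has been
popped since. Otherwise $i$ had already reached $p$. In both cases $i$ visits
$p$. It does not crash there, as we just saw that this would force $t_i=p$. So
the other obstacle is not a wall. If it is a reserved track, it cannot continue
beyond $p$ as well, because two motorcycles cannot both drive through $p$. Hence
$p$ is an endpoint of one of the two obstacles.
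\end{proof}

Let $E$ be the number of events. An event makes at most one query and changes at
most two targets. With the walls, this gives
\begin{equation}
\label{eq:insertions}
  Q\le n+2E
\end{equation}
insertions. We keep the moving motorcycles in a priority queue and the known
pairs in a search tree. Lemmas~\ref{lem:query} and~\ref{lem:update} then show
that the simulation takes $O((n+E)H^5)$ time, apart from choosing the split
points. It remains to bound $E$.

\section{Counting Links and Conflicts}
\label{sec:counting}

Apart from the first event of each motorcycle, an event is either an arrival at
a checkpoint or the completion of a pause. We bound the pauses first. All bounds
in this section hold for every initial part of the execution, so they also prove
that the simulation terminates.

\subsection{Analyzing the Number of Links}
\label{sub:links}

We call a link \emph{permanent} if the pause that installed it is completed.
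Such a link stays at its node from its installation until its bucket is
discarded.

\begin{lemma}
\label{lem:links}
A node $v$ receives at most $2|Z_v|+1$ permanent links.
\end{lemma}
\begin{proof}
Consider two permanent links at $v$. Let $\ell^*$ be the line of the owner of
the earlier one, and $\ell$ that of the later one. We look at the query that
built the later link. This query paused, so its segment $(a,y]$ meets no
obstacle and spans $\sigma_v$. Every link at $v$ is owned by a reserved track
that spans $\sigma_v$. Hence, within $\sigma_v$, the line $\ell$ is disjoint
from the lines of all these owners, and $\ell^*$ is one of them.

The node $v$ was inner in Step~4, so it was inner in Step~2. There the query
tested the link next to $\ell$ on the side of $\ell^*$. The line $\ell'$ of its
owner lies weakly between $\ell$ and $\ell^*$ throughout $\sigma_v$, and it
respects the certificate of that link. If $\ell$ and $\ell^*$ had the same sign
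vector on $Z_v$, the test would have succeeded by Lemma~\ref{lem:signs}(i), and
no new certificate would have been built at $v$.

So the lines of the permanent links at $v$ are pairwise disjoint in $\sigma_v$
and have pairwise different sign vectors on $Z_v$. Now apply
Lemma~\ref{lem:signs}(ii).
\end{proof}

Lemma~\ref{lem:links} does not depend on the withdrawn pauses, nor on the value
of $B$. Together with~\eqref{eq:size} and Lemma~\ref{lem:update} it shows that
there are at most $cH^3Q$ permanent links in all buckets ever built, for an
absolute integer constant $c$. We set $B=4cH^3$.

\begin{lemma}
\label{lem:events}
If there are $C$ conflicts, then $E\le5n+8C$.
\end{lemma}
\begin{proof}
Every completed pause installed $B$ permanent links. By~\eqref{eq:insertions}
there are at most $Q/4\le n/4+E/2$ completed pauses. At most $n$ events take
place at start points. Every other event pops a checkpoint, and there are at
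most $n$ exits and four further checkpoints per conflict. Hence
\[
  E\;\le\;(n/4+E/2)+n+(n+4C).\qedhere
\]
\end{proof}

\subsection{Analyzing the Number of Conflicts}
\label{sub:conflicts}

Consider a conflict between $i$ and $j$ at $p$. If $j$ is a wall or has already
visited $p$, then $i$ crashes at or before $p$. Otherwise both are moving
motorcycles strictly before $p$, and at least one of them crashes at or before
$p$. We pick such a motorcycle and say that it \emph{loses} the conflict. The
algorithm does not know the loser, which is why it pushes a split point for
both.

Fix a motorcycle that crashes at a point $e$. Let $p_1,p_2,\dots$ be the points
of the conflicts that it loses, in the order in which they occur. Let $z_k$ be
its position at the $k$th of them, let $m_k$ be the split point that it pushes,
and let $I_k=[z_k,p_k]$.

\begin{lemma}
\label{lem:nested}
Every interval $I_k$ contains $e$. If there is a $(k+1)$st lost conflict, then
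$p_{k+1}$ lies strictly between $z_k$ and $p_k$, the split point $m_k$ was not
omitted, and $I_{k+1}$ is contained in $[z_k,m_k]$ or in $[m_k,p_k]$.
\end{lemma}
\begin{proof}
The first claim holds by the definition of losing. The checkpoint $p_k$ stays on
the stack as long as the motorcycle is moving, and a conflict never lies beyond
the top checkpoint. So $p_{k+1}$ is not beyond $p_k$. It is strictly beyond
$z_{k+1}$, and thus strictly beyond $z_k$. Only one other object passes through
$p_k$, and every pair has at most one conflict, so $p_{k+1}\ne p_k$. As
$p_{k+1}$ is an intersection point, $m_k$ was not omitted.

If $m_k$ is still on the stack at the next lost conflict, then $p_{k+1}$ is not
beyond $m_k$. Otherwise the motorcycle has reached $m_k$, and $z_{k+1}$ is not
before $m_k$.
\end{proof}

Different rules for the split points now give our three bounds. For the last one
we use a result of Matou\v{s}ek~\cite{mat}: $n$ points in the plane with weights
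from a commutative semigroup can be preprocessed in $O(n^{4/3}\polylog n)$ time,
so that the total weight in the intersection of two halfplanes can be found in
$O(n^{1/3}\polylog n)$ time.

\begin{theorem}
\label{thm:main}
The motorcycle graph of $n$ motorcycles and walls in general position can be
computed
\begin{enumerate}
\item[(i)] deterministically in $O(n\log\Phi\log^5n)$ time on a real RAM,
\item[(ii)] deterministically with $O(nw\log^5n)$ operations on $O(w)$-bit
  integers, if the start points, velocities, and wall endpoints have $w$-bit
  integer coordinates, and
\item[(iii)] in $O(n^{4/3}\polylog n)$ expected time on a real RAM, for any
  spread.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:correct} and~\ref{lem:events}, the simulation is correct and
takes $O((n+C)\log^5n)$ time, plus the time to choose at most $2C$ split points.

(i) We split at the midpoint of $z$ and $p$. By Lemma~\ref{lem:nested}, each
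interval $I_{k+1}$ is at most half as long as $I_k$. The interval $I_1$ lies
between the start point and the last intersection point of the ray. Every
interval but the last contains two different intersection points. So a
motorcycle loses at most $\log_2\Phi+2$ conflicts, and $C=O(n\log\Phi)$. The
algorithm does not need to know $\Phi$.

(ii) The objects are distinct, so $\log n=O(w)$. Some shear
$(x,y)\mapsto(x+\kappa y,y)$ with $\kappa\in\{0,\dots,n\}$ leaves no object
vertical, and it keeps the coordinates at $O(w)$ bits. The $x$-coordinate of an
intersection point is a quotient of $O(w)$-bit integers. So we can fix a power
of two $\eta=2^{-O(w)}$ such that two intersection points of one ray differ by
more than $3\eta$ in $x$-coordinate. We put the exits at integer
$x$-coordinates of $O(w)$ bits.

If $|p_x-z_x|<3\eta$, then no intersection point lies strictly between $z$ and
$p$, and we omit the split point. Otherwise we take a point in the middle third
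of $[z,p]$ whose $x$-coordinate is a multiple of $\eta$. The intervals of
Lemma~\ref{lem:nested} shrink by a factor of at least $3/2$ in every step, so
$C=O(nw)$.

It remains to check that the numbers stay small. The $x$-coordinate of a start
point, an exit, an intersection point, or a split point is an $O(w)$-bit
rational. A query pauses on a slab boundary, which copies the $x$-coordinate of
a wall endpoint, a start point, or an earlier target. By induction all targets
and slab boundaries have $x$-coordinates of $O(w)$ bits. Every other number that
we use, including $T$ and $z$, is obtained from these and from the input by a
constant number of arithmetic operations.

(iii) We give the lines of the $n$ objects a random order. Among the lines that
have $z$ and $p$ strictly on opposite sides we take the first in this order, and
we split where it crosses the ray. If there is no such line, we omit the split
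point. In the dual plane these lines form two wedges, so Matou\v{s}ek's
structure finds the first one in $O(n^{1/3}\polylog n)$ time.

The crash point $e$ of a motorcycle does not depend on the random order. Sort
the lines that cross its ray on one side of $e$ by the distance of the crossing
from $e$, with ties broken in a fixed way. Call a line a \emph{record} if it
precedes, in the random order, all lines before it in this list. The expected
number of records on each side is $O(\log n)$. By Lemma~\ref{lem:nested} the
points $m_k$ are distinct. Since $e\in I_k$, every $m_k\ne e$ is defined by a
record. So the expected value of $C$ is $O(n\log n)$.
\end{proof}

\subsection{Extending to Straight Skeletons}

A polygon, possibly with holes, \emph{induces} an instance of our problem. Its
edges are the walls. At every reflex vertex a motorcycle starts along the
bisector, with the velocity that this vertex has when the edges move inwards at
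unit speed. We say that the polygon is in general position if this instance is.
Cheng, Mencel, and Vigneron~\cite{cmv} show that the straight skeleton of a
polygon with $n$ vertices can be computed from its induced motorcycle graph
deterministically in $O(n\log^2n)$ time, for any number of holes. As the
velocities involve square roots, we work on a real RAM with square roots.

\begin{corollary}
\label{cor:skeleton}
Given a polygon in general position with $n$ vertices, $w$-bit integer
coordinates, and any number of holes, we can compute its straight skeleton
deterministically in $O(nw\log^5n)$ time.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(i) it suffices to show that $\log\Phi=O(w)$. Let $u$
and $u'$ be the integer vectors from a reflex vertex $s_i$ to its two neighbors.
Its ray has direction $d_i=-(|u'|u+|u|u')$. For a wall $j$, let $s_j$ be one
endpoint and $d_j$ the integer vector to the other. An intersection point of ray
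$i$ with object $j$ is $s_i+\lambda_jd_i$, where
\[
  \lambda_j=\frac{\det(s_j-s_i,\,d_j)}{\det(d_i,d_j)}.
\]
Thus every $\lambda_j$, and every difference $\lambda_j-\lambda_k$, is a
quotient of two algebraic integers in a field generated by at most six square
roots of integers. All conjugates of these algebraic integers have absolute
value at most $2^{O(w)}$. If such an integer is nonzero, the product of its at
most $64$ conjugates is a nonzero rational integer, so its own absolute value is
at least $2^{-O(w)}$. Hence $\lambda_j\le2^{O(w)}$, and
$|\lambda_j-\lambda_k|\ge2^{-O(w)}$ for different intersection points.
\end{proof}

\section{Conclusion and Future Work}

We showed that motorcycle graphs, and with them straight skeletons of polygons
with holes, can be computed in near-linear time for inputs of bounded precision
in general position. The ray shooting part of the algorithm is independent of
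the precision: by Lemma~\ref{lem:events} it costs polylogarithmic amortized time
per motorcycle and per conflict. The spread enters only through the split
points. The main open question is whether good split points can be found in
polylogarithmic amortized time for arbitrary real inputs, which would remove the
factor $\log\Phi$. We also leave open the degenerate case, in which several
motorcycles arrive at a point simultaneously and the straight skeleton requires
new ones to be launched. Finally, we did not try to reduce the factor
$\log^5n$.

\end{document}
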